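\documentclass[journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\Topt}{T_{\mathrm{opt}}}
\newcommand{\Tunc}{T_{\mathrm{unc}}}
\newcommand{\Tlin}{T_{\mathrm{lin}}}
\newcommand{\TLE}{T_{\mathrm{LE}}}

\begin{document}

\title{A Short Proof of the Coded Caching Gains\\ for Cache-less Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lampiris and Elia showed that a multi-antenna transmitter can extend the gains of coded caching to users that have no cache. We give a short, self-contained proof of their main theorem. The scheme fixes only how many users of each kind are served together, and gives equal time to all the corresponding transmissions. Symmetry then replaces the matching construction and its extensions, and one inequality verifies the delay for all parameters. The proof also sharpens the theorem: the gap of $3$ to the best one-shot linear scheme becomes exact optimality. For some parameters the original formula is smaller than the time needed to serve a single user, and for these we give the correct optimal delay.
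\end{abstract}

\section{Introduction}

In coded caching, content stored at the receivers makes one transmission useful to several of them. Suppose that each of $K_1$ users stores a fraction $\gamma$ of a library, and that $t=K_1\gamma$ is an integer. Maddah-Ali and Niesen~\cite{MN} showed that a single antenna can serve $t+1$ users at once, which gives the normalized delay
\begin{equation}
 T_{K_1}\triangleq\frac{K_1-t}{t+1}.
\end{equation}
With at least as many files as users, this is optimal for uncoded placement~\cite{WTP,YMA18} and within a factor of $2.00884$ of optimal in general~\cite{YMA19}.

\subsection{Multi-antenna coded caching}

With $L$ antennas, up to $L+t$ users can be served at once~\cite{SMK,NMA}. The work in~\cite{NMA} proved this to be within a factor of $2$ of the best one-shot linear scheme, and~\cite{LBE} removed the factor using symmetry and convexity. Bergel and Mohajer~\cite{BM} listed all the ways of assigning subfiles to $L+t$ active users, and treated the durations of these transmissions as the variables of a linear program.

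\subsection{Coded caching with cache-less users}

Lampiris and Elia~\cite{LE} added $K_2$ users without caches. Their main result, \cite[Theorem~1]{LE}, gives a delay with two cases, separated by the threshold $K_2=(L-1)T_{K_1}$, together with optimality guarantees for each case.

Their scheme is first built at the threshold, for integer $T_{K_1}$. It matches XORs for the cache-aided users with subfiles for the cache-less users, and is verified by counting the appearances of each subfile. Further arguments treat non-integer $T_{K_1}$ and the two sides of the threshold, one of which calls on a separate multi-antenna caching scheme. Their converse uses the gap theorem of~\cite{NMA}. We know of no other proof of the result.

\subsection{Current setting and summary of contributions}

We prove the theorem with a single scheme that needs no XORs, matchings, divisibility conditions or auxiliary caching schemes. The key observation is that the number of cache-aided users that can be served alongside $j$ cache-less users is a piecewise linear function of $j$ with integer breakpoints. Sharing time between two consecutive values of $j$ therefore meets the lower bounds. No caching theorem is used as an input, for either the scheme or the converse.

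The individual tools are known. The zero-forcing rule of Lemma~\ref{lem:zf} underlies~\cite{NMA} and the placement delivery arrays of~\cite{YWCC}. Our slots are of the kind listed in~\cite{BM}. The one-shot bound is the convexity bound of~\cite{LBE}, written as a weighted count. The entropy inequality and its uses follow~\cite{WTP,YMA18,YMA19,WBW}, and a multi-antenna bound of this type appears in~\cite{PUE}. Our contribution is the symmetric schedule and the short proof that results.

\subsection*{System Model}

An $L$-antenna transmitter holds $N$ independent files $W^1,\dots,W^N$ of $F$ uniform bits each, and serves $K=K_1+K_2\le N$ single-antenna users. Before the demands are known, each of the $K_1$ cache-aided users stores a function $Z_k$ of the library, of size at most $\gamma NF$ bits. The other $K_2\ge0$ users store nothing. As in~\cite{LE}, $\gamma\in(0,1)$ and $t=K_1\gamma$ is an integer, so $t+1\le K_1$.

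User $k$ requests $W^{d_k}$, with all $d_k$ distinct, and receives
\[
 y_k=\mathbf h_k^H\mathbf x+w_k,
\]
where $\mathbb E\|\mathbf x\|^2\le P$ and $w_k\sim\mathcal{CN}(0,1)$. The channels $\mathbf h_k\in\mathbb C^L$ are known to all nodes and are generic: any $L$ or fewer are linearly independent. A scheme that serves every demand in $n$ channel uses, with vanishing error probability, has delay $T=(n\log P)/F$, in the limit $F\to\infty$ and then $P\to\infty$. Sizes and entropies are measured in units of $F$ bits, and terms that vanish in this limit are omitted.

A placement is \emph{uncoded} if each cache is a set of library bits. A \emph{one-shot linear} scheme~\cite{NMA} has uncoded placement and delivers in \emph{slots}. A slot serves a set $S$ of users. For each $k\in S$ it carries one packet of $W^{d_k}$, whose bits are cached by exactly the users of some set $\tau_k\not\ni k$. The packet is sent as a Gaussian codeword along a beam $\mathbf v_k$, which must reach user $k$ and be nulled at all other users of $S\setminus\tau_k$. After subtracting the codewords it knows, each served user is left with an interference-free Gaussian channel. A slot of duration $\delta$ thus carries packets of size $\delta$.

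We write $\Topt\le\Tunc\le\Tlin$ for the optimal delays over all schemes, schemes with uncoded placement, and one-shot linear schemes.

\section{Main results}

Let $C=1$ if $K_2\ge1$ and $C=1-\gamma$ if $K_2=0$, and put
\begin{equation}
 A=\frac{K_2+T_{K_1}}{L},\qquad B=\frac{K-t}{L+t}.
\end{equation}

\begin{theorem}\label{thm:main}
For every $L\ge1$, a one-shot linear scheme achieves the delay
\[
 T^\star=\max\{A,B,C\}.
\]
Conversely,
\begin{equation}\label{eq:lower}
 \Tlin\ge B,\quad \Tunc\ge A,\quad \Topt\ge\max\{A/2,\,C\}.
\end{equation}
In particular, $\Tlin=T^\star$.
\end{theorem}

\begin{proof}
Section~\ref{sec:scheme} gives the scheme, and the Appendix proves~\eqref{eq:lower}.
\end{proof}

\subsubsection*{Intuition}
Each term reflects one limitation. The term $A$ says that $L$ antennas speed up single-antenna delivery by a factor of at most $L$. The term $B$ says that a slot serves at most $L+t$ users. The term $C$ says that a user receives at most one stream.

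We now recover \cite[Theorem~1]{LE}. That theorem concerns the delay
\begin{equation}\label{eq:first}
 \TLE=T_{K_1}+\frac{K_2-(L-1)T_{K_1}}{\min\{L,K_2\}}
\end{equation}
in the \emph{first case}, $K_2>(L-1)T_{K_1}$, and
\begin{equation}
 \TLE=\frac{K_2+K_1(1-\gamma)}{K_1\gamma+L}=B
\end{equation}
in the \emph{second case}, $K_2\le(L-1)T_{K_1}$. It asserts that $\TLE$ is achievable, that $\TLE=\Tlin$ and $\TLE\le2\Topt$ in the first case, and that $\TLE\le3\Tlin$ in the second.

\begin{corollary}\label{cor:LE}
If $\TLE\ge C$, then $\TLE$ is achievable and equals $\Tlin$ in both cases, and in the first case also $\TLE=\Tunc\le2\Topt$. If $\TLE<C$, then no scheme achieves $\TLE$, and $\Topt=\Tlin=C$.
\end{corollary}

\begin{proof}
The number $B=(LA+tT_{K_1})/(L+t)$ lies between $A$ and $T_{K_1}$, and $A>T_{K_1}$ exactly in the first case. Hence $T^\star=\max\{A,C\}$ in the first case and $T^\star=\max\{B,C\}$ in the second. By Theorem~\ref{thm:main}, it remains to check that $T^\star=\max\{\TLE,C\}$ in the first case.

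If $K_2\ge L$, then $\TLE=A$. If $1\le K_2\le L-1$, then~\eqref{eq:first} gives $\TLE\le1$, while $T_{K_1}<K_2/(L-1)\le1$ gives $A<1$. Both maxima then equal $C=1$.
\end{proof}

Thus the theorem of~\cite{LE} holds, with $1$ in place of $3$, whenever its formula respects the single-user bound $C$. This proviso is not stated in~\cite{LE}, but it is necessary.

\begin{example}
For $K_1=4$, $\gamma=1/2$, $K_2=1$ and $L=3$, the formula gives $\TLE=3/5$. The cache-less user must receive a whole file on one antenna, and the optimal delay is $1$.
\end{example}

\section{Scheme Description}\label{sec:scheme}

We first record which packets can share a slot.

\begin{lemma}\label{lem:zf}
The beams required by a slot exist if and only if $|S\setminus\tau_k|\le L$ for every $k\in S$.
\end{lemma}

\begin{proof}
The beam $\mathbf v_k$ exists exactly when $\mathbf h_k$ lies outside the span of the channels of the other users in $S\setminus\tau_k$. For generic channels, this holds exactly when there are at most $L-1$ such users.
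\end{proof}

\subsection{Placement and delivery}

\paragraph{Placement phase}
We use the placement of~\cite{MN}. Each file $W^n$ is split into equal subfiles $W^n_\tau$, one for each set $\tau$ of $t$ cache-aided users, and the users in $\tau$ store $W^n_\tau$. Each cache holds a fraction $t/K_1=\gamma$ of every file. The \emph{missing} subfiles $W^{d_k}_\tau$, $k\notin\tau$, have total size $K_1-t$ for the cache-aided group and $K_2$ for the cache-less group.

\paragraph{Transmission design}
For real $z\in[0,L]$, define
\begin{equation}\label{eq:a}
 a(z)=\min\{K_1,\ L+t-z,\ (t+1)(L-z)\}.
\end{equation}
The third term minus the second is $t(L-1-z)$, and $K_1\ge t+1$. Therefore $a(z)=\min\{K_1,L+t-z\}\ge t+1$ for $z\le L-1$, and $a(z)=(t+1)(L-z)$ for $z\ge L-1$. In particular, \emph{$a$ is linear between consecutive integers}.

For an integer $0\le j\le\min\{K_2,L\}$, a slot of \emph{type $j$} serves any set $S$ consisting of $j$ cache-less users and $a(j)$ cache-aided users. It sends each $k\in S$ a packet of $W^{d_k}_{\tau_k}$, where $\tau_k$ is chosen as follows.
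\begin{itemize}
\item If $j<L$, then $\tau_k$ is any set of $t$ cache-aided users in $S\setminus\{k\}$. Such a set exists since $a(j)\ge t+1$, and $|S\setminus\tau_k|=j+a(j)-t\le L$.
\item If $j=L$, then $\tau_k$ is any set of $t$ cache-aided users. Here $a(j)=0$, so $|S|=L$.
\end{itemize}
By Lemma~\ref{lem:zf}, all these slots are valid. To \emph{run type $j$} for time $\delta$, we divide $\delta$ equally among all choices of $S$ and $(\tau_k)_{k\in S}$. Every packet consists of bits of its subfile that have not yet been sent, with padding if they run out.

\paragraph{Verification that all subfiles are delivered}
Running type $j$ for time $\delta$ sends packets of total size $a(j)\delta$ to the cache-aided group and $j\delta$ to the cache-less group. Permutations of the users within the two groups preserve the collection of type-$j$ slots. They also take any pair $(k,\tau)$ with $k\notin\tau$ to any other such pair whose user is in the same group. Each group's total is therefore spread \emph{equally} over its missing subfiles. These subfiles have equal size, so delivery is complete once the two totals reach $K_1-t$ and $K_2$.

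\subsection{Delay calculation}

Let $b=K_2/T^\star$. Then $b\le L$ because $T^\star\ge A$, and $b\le K_2$ because $T^\star\ge1$ whenever $K_2\ge1$. Types $\lfloor b\rfloor$ and $\lceil b\rceil$ are thus both available. We run them for a total time $T^\star$, in proportions that make the average type equal to $b$.

The cache-less group receives $T^\star b=K_2$. Since $a$ is linear between the two types, the cache-aided group receives
\begin{align*}
 T^\star a(b)=\min\bigl\{&K_1T^\star,\ (L+t)T^\star-K_2,\\
 &(t+1)(LT^\star-K_2)\bigr\}\ \ge\ K_1-t.
\end{align*}
The three terms are bounded using $T^\star\ge1-\gamma$, $T^\star\ge B$ and $T^\star\ge A$, respectively. Hence $T^\star$ is achievable.\hfill$\square$

\section{Examples}

\subsection{At the threshold}

Take $K_1=5$, $t=1$, $K_2=2$ and $L=2$, as in~\cite{LE}. Then $T^\star=2$ and $b=1$, so only type $1$ is used, with $a(1)=2$. A slot is specified by two cache-aided users, one cache-less user, and one of two subfiles for the latter. This gives $10\cdot2\cdot2=40$ slots of duration $1/20$. Each missing subfile has size $1/5$ and appears in four slots.

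\subsection{Away from the threshold}

For $K_1=7$, $t=1$, $K_2=10$ and $L=2$, we have $T^\star=A=13/2$. The scheme runs type $1$ for time $3$ and type $2$ for time $7/2$.

For $K_1=10$, $t=1$, $K_2=1$ and $L=3$, we have $T^\star=B=5/2$. The scheme runs type $0$ for time $3/2$ and type $1$ for time $1$. Here $T_{K_1}=9/2$ is not an integer and there are fewer than $L-1$ cache-less users, but neither fact requires any change.

\section{Conclusion and Final Remarks}

Once all slots of a type receive equal time, the scheduling problem of~\cite{LE} reduces to the choice of one number, the average number of cache-less users per slot. The resulting delay is the exact one-shot linear optimum. The cost of this simplicity is subpacketization, about which the theorem makes no claim. Using every slot can split the files much more finely than the algorithm of~\cite{LE}, which remains preferable when files are short.

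\appendix[Converse and gap to optimal for Theorem~\ref{thm:main}]

Fix a scheme with delay $T$. When its placement is uncoded, let $s$ be the number of caches that hold a uniformly random bit of the library. The cache constraint gives $\mathbb E s\le t$. A \emph{random demand} is uniform over all lists of $K$ distinct files, so that each user's file is uniform.

\subsection{One-shot linear schemes}

Give a packet of size $\delta$ that is cached by the set $\tau$ the weight $\delta/(L+|\tau|)$. By Lemma~\ref{lem:zf}, every slot has $L+|\tau_k|\ge|S|$ for all $k\in S$. The weight carried by a slot is therefore at most its duration. A bit held in $s$ caches is missing at $K-s$ users. Averaging the total weight to be delivered over a random demand gives
\[
 T\ \ge\ \mathbb E\,\frac{K-s}{L+s}\ \ge\ \frac{K-t}{L+t}=B,
\]
by Jensen's inequality for a convex decreasing function.

\subsection{An entropy inequality}

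Now let the scheme be arbitrary. List any $m$ users, renamed $1,\dots,m$. Let $Y$ be their received signals and put
\[
 U_i=(Z_1,\dots,Z_i,\,W^{d_1},\dots,W^{d_{i-1}}).
\]
Then
\begin{align}
 \min\{m,L\}\,T
 &\ge I(Z_1,W^{d_1},\dots,Z_m,W^{d_m};Y)\nonumber\\
 &\ge\sum_{i=1}^m I(W^{d_i};Y\mid U_i)\nonumber\\
 &=\sum_{i=1}^m H(W^{d_i}\mid U_i).\label{eq:chain}
\end{align}
The first step holds because a Gaussian channel with $L$ inputs and $m$ outputs has capacity at most $\min\{m,L\}\log P+O(1)$~\cite{Tel}. The second is the chain rule. The third is Fano's inequality, since user $i$ decodes from $(Y,Z_i)$.

\subsection{Uncoded placement}

Apply~\eqref{eq:chain} to a random demand, listing the cache-less users first and then all cache-aided users in uniformly random order. The $i$th term is the fraction of $W^{d_i}$ stored by none of the first $i$ users. Each cache-less user therefore contributes $1$. A bit held in $s$ caches, and requested by one of the other $K_1-s$ cache-aided users, is counted exactly when that user precedes all $s$ holders. This has probability $1/(s+1)$. By Jensen's inequality again,
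\[
 LT\ \ge\ K_2+\mathbb E\,\frac{K_1-s}{s+1}\ \ge\ K_2+T_{K_1}=LA.
\]

\subsection{Arbitrary placement}

Suppose that $k$ of the first $i$ listed users have caches. Given $U_i$, the $N-i+1$ files other than $W^{d_1},\dots,W^{d_{i-1}}$ have joint entropy at least $N-i+1-k\gamma N$. By subadditivity, we can choose $d_1,d_2,\dots$ in turn so that
\begin{equation}\label{eq:greedy}
 H(W^{d_i}\mid U_i)\ge1-\frac{k\gamma N}{N-i+1}\ge1-\frac{k\gamma K}{K-i+1}.
\end{equation}
Listing a single user, cache-less if there is one, gives $T\ge C$.

It remains to show that $T\ge A/2$. Listing only the cache-less users gives $LT\ge K_2$. This suffices when $K_2\ge T_{K_1}$, which covers the whole first case of Corollary~\ref{cor:LE} for $L\ge2$. The following estimate covers all parameters, including $L=1$.

Put $x=(K_1+1)/(K\gamma+1)$. List the cache-less users, followed by $\lfloor x\rfloor\le K_1$ cache-aided users. For the $k$th of the latter,
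\[
 K-i+1=K_1+1-k\ \ge\ K_1+1-x=K\gamma x,
\]
so its term in~\eqref{eq:greedy} is at least $1-k/x$. With $\theta=x-\lfloor x\rfloor$, inequality~\eqref{eq:chain} yields
\[
 LT-K_2\ \ge\ \sum_{k=1}^{\lfloor x\rfloor}\Bigl(1-\frac kx\Bigr)
 =\frac{x-1}{2}+\frac{\theta(1-\theta)}{2x}.
\]
Since $\gamma x\le\gamma(K_1+1)\le t+1$, we also have
\[
 T_{K_1}+1=\frac{K_1+1}{t+1}=x+\frac{\gamma x}{t+1}\,K_2\ \le\ x+K_2 .
\]
Hence $LT\ge K_2+(T_{K_1}-K_2)/2=LA/2$, which completes the proof of~\eqref{eq:lower}.\hfill$\square$

\end{document}
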